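\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\qn}{\textup{\textsf{qn}}}
\newcommand{\tww}{\textup{\textsf{tww}}}
\newcommand{\CC}{\mathcal C}
\newcommand{\Oh}{\mathcal O}
\newcommand{\tnabla}{\widetilde{\nabla}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wcol}{wcol}

\begin{document}

\title[Converse Theorems for Sparse Graph Classes]{Converse Theorems for Sparse Graph Classes:\\ Queue Layouts and Non-Repetitive Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v{s}et\v{r}il, Ossona de Mendez and Wood proved that a bound on the queue-number or on the non-repetitive chromatic number of a graph class forces bounded expansion. Neither implication can be reversed as it stands. We prove that both have sharp converses once a factor $n^{o(1)}$ is allowed, where $n$ is the number of vertices.

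Every class with subexponential expansion has queue-number and twin-width $n^{o(1)}$. For queue-number, no exponential bound on the expansion suffices, however small its base. In a hereditary class with strongly sublinear separators both parameters are at most $2^{\Oh(\sqrt{\log n\log\log n})}$, with no assumption on the degrees. A hereditary class has non-repetitive chromatic number $n^{o(1)}$ if and only if it is nowhere dense, so nowhere density is characterised by a single classical colouring parameter. All of these upper bounds come from one decomposition theorem, valid for all graphs, whose parameters depend polynomially on the density of shallow minors.
\end{abstract}

\keywords{bounded expansion, nowhere dense, shallow minor, sublinear separator, queue-number, twin-width, non-repetitive chromatic number}

\subjclass{05C62, 05C15, 05C83}

\maketitle

\tableofcontents

\section{Introduction}

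How much can be said about a graph if all we know is that its shallow minors are sparse? For local questions, a great deal. Classes with bounded expansion \cite{NO08} and nowhere dense classes \cite{NO11} have many characterisations, by colourings, by vertex orderings and by scattered sets. Each of these involves a radius or a size, which is fixed in advance. Much less is known about parameters that constrain a graph at all scales at once. A queue layout is one vertex ordering that has to suit every pair of edges, however far apart they are. A non-repetitive colouring has to deal with paths of every length.

Ne\v{s}et\v{r}il, Ossona de Mendez and Wood \cite{NOW} connected these two global parameters with the local theory in one direction: if either is bounded on a class, then the class has bounded expansion. The literal converses are false. Cubic graphs can have polynomially large queue-number \cite{Wood08}, and suitable subdivisions of complete graphs have bounded expansion but unbounded non-repetitive chromatic number \cite{NOW}.

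Most good upper bounds have relied on finer structure, such as tree decompositions, embeddings in surfaces and graph products. It is now known that proper minor-closed classes have bounded queue-number \cite{DJMMUW}, and that proper topologically-closed classes have bounded non-repetitive chromatic number \cite{DEJWW}. Dujmovi\'c et al.\ \cite{DJMMUW} asked whether strongly sublinear separators alone bound the queue-number, and Bonnet et al.\ \cite{TW2} asked the corresponding question for twin-width. To our knowledge, the bounds previously published in that generality are polynomial in the number $n$ of vertices, for all three parameters.

We determine how much sparsity is needed to make the queue-number and the non-repetitive chromatic number subpolynomial. The results are as follows.
\begin{itemize}
\item Every graph can be split into $k$ levels so that a ball of radius $r$ in the first $i$ levels contains few vertices of level $i$. Here `few' is a fixed polynomial in $n^{1/k}$, in $r$, and in the density of the minors of depth $3r$ (Section~\ref{sec:Strat}).
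\item Every class with subexponential expansion has queue-number $n^{o(1)}$. This is false for expansion $\Oh((1+\epsilon)^r)$, for every $\epsilon>0$. Hereditary classes with strongly sublinear separators have queue-number $2^{\Oh(\sqrt{\log n\log\log n})}$ (Section~\ref{sec:Queue}).
\item The same upper bounds hold for twin-width (Section~\ref{sec:Twin}).
\item A hereditary class is nowhere dense if and only if its non-repetitive chromatic number is $n^{o(1)}$. With strongly sublinear separators the bound becomes $2^{\Oh(\sqrt{\log n})}$ (Section~\ref{sec:NonRep}).
\end{itemize}
Thus the questions from \cite{DJMMUW,TW2} have positive answers up to a subpolynomial factor. We do not decide them in their original form, which asks for a constant.

\section{Shallow Minors and Sparse Classes}

Graphs are finite and simple, with $|G|$ vertices and $\|G\|$ edges. We write $[k]=\{1,\dots,k\}$, and $\log$ is the binary logarithm. The \emph{ball} of radius $r$ with centre $v$ in $G$ is the set of vertices at distance at most $r$ from $v$ in $G$.

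A \emph{minor of depth $r$} of $G$ is a simple graph obtained by contracting pairwise disjoint connected subgraphs of radius at most $r$ and then taking a subgraph. Let $\nabla_r(G)$ be the maximum of $\|H\|/|H|$ over all such minors $H$. Let $\tnabla_r(G)$ be the maximum of $\|H\|/|H|$ over all graphs $H$ such that $G$ contains a subdivision of $H$ with at most $2r$ division vertices per edge. The \emph{$t$-subdivision} of $H$ has exactly $t$ division vertices per edge.

\begin{theorem}[Dvo\v{r}\'ak \cite{Dvo}; see also \cite{NOW}]\label{thm:Dvorak}
For every $r$ there is a polynomial $P_r$ such that $\nabla_r(G)\leq P_r(\tnabla_r(G))$ for every graph $G$.
\end{theorem}

For a class $\CC$, let $\nabla_r(\CC)=\sup_{G\in\CC}\nabla_r(G)$. The class has \emph{bounded expansion} if $\nabla_r(\CC)$ is finite for every $r$. Its expansion is then \emph{subexponential} if $\nabla_r(\CC)\leq2^{o(r)}$, and \emph{polynomial} if $\nabla_r(\CC)$ is bounded by a polynomial in $r$.

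A class is \emph{hereditary} if it is closed under induced subgraphs. It has \emph{strongly sublinear separators} if, for some $\beta<1$, from each of its $n$-vertex graphs one can delete $\Oh(n^\beta)$ vertices so that every component has at most $2n/3$ vertices.

\begin{theorem}[Dvo\v{r}\'ak and Norin \cite{DN}]\label{thm:DN}
Every hereditary class with strongly sublinear separators has polynomial expansion.
\end{theorem}

A class $\CC$ is \emph{nowhere dense} if for every $r$ some complete graph is not a minor of depth $r$ of any graph in $\CC$. A graph parameter $p$ is \emph{subpolynomial on $\CC$} if for every $\epsilon>0$ there is a constant $c$ such that $p(G)\leq c|G|^\epsilon$ for all $G\in\CC$.

\begin{theorem}[Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO11}]\label{thm:ND}
A hereditary class $\CC$ is nowhere dense if and only if $\nabla_r$ is subpolynomial on $\CC$ for every $r$.
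\end{theorem}

\section{Stratifications}\label{sec:Strat}

Balls in a graph of small maximum degree are small. This fails in a general sparse graph, but we show that it can be restored one level at a time.

\subsection{Thinning a Set of Vertices}

The next lemma is a quantitative relative of the neighbourhood separators for nowhere dense classes in \cite{NO16}. We will apply it with $r$ of order $\log n$, so it is essential that $m$ depends polynomially on $r$, and that the depth of the minors is linear in $r$. Building a shallow minor from pieces of breadth-first search trees goes back to Plotkin, Rao and Smith \cite{PRS}. Removing overlaps between branch sets by sampling is also a known device; compare \cite{HQ}.

\begin{lemma}\label{lem:Thin}
Let $G$ be a graph, let $r$ and $t$ be positive integers, and let
$$h=\lfloor24r\,\nabla_{3r}(G)\rfloor+1\qquad\text{and}\qquad m=60\,r^2h^4t^2.$$
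For every $A\subseteq V(G)$ there is a set $S\subseteq V(G)$ with $|S|\leq|A|/t$ such that every ball of radius $r$ in $G-S$ contains at most $m$ vertices of $A$.
\end{lemma}

\begin{proof}
Let $b=10rht$, so that $m=6rh^3bt$. Call a ball of radius $r$ in a subgraph of $G$ \emph{heavy} if it contains more than $m$ vertices of $A$. We define induced subgraphs $G=H_1\supseteq H_2\supseteq\dots\supseteq H_{h+1}$. Let $A_j$ denote the set of vertices of $A$ that lie in a heavy ball of $H_j$. Note that $A_1\supseteq A_2\supseteq\dots\supseteq A_{h+1}$.

Given $H_j$ with $j\in[h]$, take a maximal family of pairwise disjoint heavy balls of $H_j$, and let $X_j$ consist of one centre for each. Then $|X_j|\leq|A|/m$. By maximality, every vertex of $A_j$ is at distance at most $3r$ from $X_j$ in $H_j$. Fix a breadth-first search forest in $H_j$ whose roots are the vertices of $X_j$. For $a\in A_j$, let $P_j(a)$ be the path in this forest from $a$ to its root.

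Let $K_j$ consist of $X_j$ and all vertices that lie on $P_j(a)$ for more than $b$ vertices $a\in A_j$. The parent of a non-root vertex in $K_j$ is also in $K_j$. So $K_j$ is the vertex set of $|X_j|$ disjoint trees of radius at most $3r$, which we call \emph{trunks}. Moreover,
$$|K_j|\leq\frac{|A|}{m}+\frac{(3r+1)|A|}{b}\leq\frac{5r|A|}{b}=\frac{|A|}{2ht}.$$
Let $H_{j+1}=H_j-K_j$. Altogether there are at most $h|A|/m$ trunks, and they are pairwise disjoint.

Let $S=K_1\cup\dots\cup K_h\cup A_{h+1}$. A heavy ball of $G-S$ would lie in a heavy ball of $H_{h+1}$, and would thus contain a vertex of $A_{h+1}\subseteq S$. Hence $G-S$ has no heavy ball. It remains to prove that $|A_{h+1}|\leq|A|/(2t)$. Suppose that this is false.

Consider $a\in A_{h+1}$ and $j\in[h]$. Since $a\in A_j\setminus K_j$, the graph $P_j(a)-K_j$ is a path that starts at $a$ and has at most $3r$ vertices. Call it the $j$-th \emph{leg} of $a$. Its last vertex is adjacent to the trunk containing the root of $P_j(a)$, which we call the \emph{target} of the leg. The $h$ legs of $a$ have distinct targets. Their union is the \emph{spider} of $a$.

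A spider has at most $3rh$ vertices. For each $j$, a vertex lies in the $j$-th leg of at most $b$ spiders. So each spider meets at most $3rh^2b$ spiders, itself included. Greedily choose $s$ pairwise disjoint spiders, where
$$s\geq\frac{|A_{h+1}|}{3rh^2b}>\frac{|A|}{6rh^2bt}=\frac{h|A|}{m}.$$
Thus there are fewer than $s$ trunks.

Select each trunk independently with probability $1/(6r)$. A leg is \emph{good} if its target is selected and it has no vertex in a selected trunk. A leg meets at most $3r$ trunks, and it does not meet its target. So it is good with probability at least $\frac1{6r}\cdot\frac12$. Fix a selection for which the $s$ chosen spiders have at least $sh/(12r)$ good legs in total.

Contract each selected trunk. For each chosen spider that has a good leg, contract the union of its good legs. These subgraphs are connected and pairwise disjoint, and have radius at most $3r$. Deleting all other vertices, we obtain a minor of depth $3r$ with at most $2s$ vertices and at least $sh/(12r)$ edges. Hence $\nabla_{3r}(G)\geq h/(24r)$, contrary to the choice of $h$.
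\end{proof}

\subsection{Levels}

Consider a function $\lambda:V(G)\to[k]$. We call $\lambda(v)$ the \emph{level} of $v$, and write $G_i$ for the subgraph induced by the vertices of level at most $i$. For positive integers $r$ and $m$, say that $\lambda$ is a \emph{$(k,r,m)$-stratification} if, for each $i\in[k]$, every ball of radius $r$ in $G_i$ contains at most $m$ vertices of level $i$.

\begin{theorem}\label{thm:Strat}
Let $G$ be an $n$-vertex graph with at least one edge. For all positive integers $k$ and $r$, there is a $(k,r,m)$-stratification of $G$ with
$$m\leq2^{27}\,r^6\,\nabla_{3r}(G)^4\,n^{2/k}.$$
\end{theorem}

\begin{proof}
Let $t=\lceil n^{1/k}\rceil$, and define $h$ and $m$ as in Lemma~\ref{lem:Thin}. Since $\nabla_{3r}(G)\geq\frac12$, we have $h\leq26r\nabla_{3r}(G)$. Also $t\leq2n^{1/k}$ and $240\cdot26^4<2^{27}$, which gives the bound on $m$.

Let $V_1=V(G)$. For $i<k$, let $V_{i+1}$ be the set $S$ given by Lemma~\ref{lem:Thin} for $G$ and $A=V_i$. Let $\lambda(v)$ be the largest $i\in[k]$ with $v\in V_i$. For $i<k$, the graph $G_i$ is a subgraph of $G-V_{i+1}$, and the vertices of level $i$ belong to $V_i$. So the required condition holds for $i$. It holds for $i=k$ because $|V_k|\leq n/t^{k-1}\leq t\leq m$.
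\end{proof}

Given a $(k,r,m)$-stratification, say that $v$ \emph{sees} $u$ if there is a path of length at most $r$ from $v$ to $u$ in $G_{\lambda(u)}$. Every vertex sees itself. By definition, a vertex sees at most $m$ vertices of each level, and at most $km$ vertices in all.

We note a first consequence. The \emph{weak colouring number} $\wcol_r(G)$ is the least $c$ for which $V(G)$ has an ordering such that, for each $v$, at most $c$ vertices $u$ are the minimum of some $v$--$u$ path of length at most $r$. If we order the vertices by decreasing level, then $v$ sees every such $u$. Theorem~\ref{thm:Strat} with $k=\lceil\log n\rceil$ thus gives:

\begin{corollary}
Every $n$-vertex graph $G$ with at least one edge satisfies $\wcol_r(G)\leq\Oh(r^6\,\nabla_{3r}(G)^4\log n)$ for all $r\geq1$.
\end{corollary}

Some dependence on $n$ is needed here, since there are classes with polynomial expansion and superpolynomial weak colouring numbers \cite{GKRSS}. The related strong colouring numbers are compared with shallow minors in the recent preprint \cite{Scol}, which we do not use.

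\section{Queue Number}\label{sec:Queue}

Given a linear order on $V(G)$, two edges $uv$ and $u'v'$ are \emph{nested} if $u<u'<v'<v$. A \emph{$q$-queue layout} consists of a linear order and a colouring of the edges with $q$ colours in which nested edges get different colours. The \emph{queue-number} $\qn(G)$ is the least $q$ for which there is such a layout \cite{HR}. We use two known facts.

\begin{lemma}[\cite{HR}]\label{lem:Size}
A graph with a $q$-queue layout, where $q\geq1$, has average degree less than $4q$.
\end{lemma}

\begin{lemma}[\cite{DW}]\label{lem:Subdiv}
If the $t$-subdivision of $H$ has a $q$-queue layout, where $t\geq1$, then $\qn(H)\leq(2q+2)^{2t}$.
\end{lemma}

Queue-number is at most path-width \cite{DMW}. So a hereditary class with separators of size $\Oh(n^\beta)$, where $0<\beta<1$, has queue-number $\Oh(n^\beta)$. For planar graphs, the first subpolynomial bound was found by Di~Battista, Frati and Pach \cite{DFP}, and a constant bound by Dujmovi\'c et al.\ \cite{DJMMUW}. Both proofs use planarity in an essential way.

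We will give the vertices binary words that nearly identify them, and that differ in few positions across each edge. The letters are random bits attached to the parts of random partitions, as in the metric embeddings of Rao \cite{Rao} and of Krauthgamer and Lee \cite{KL}. Words of one fixed length cannot work, because a vertex may have very many neighbours. We overcome this by making the length of a word depend on the level of the vertex.

\subsection{Random Partitions}

An \emph{$(\eta,r)$-partition} of a graph $H$ is a random partition of $V(H)$ with two properties. Any two vertices in the same part are at distance at most $r$ in $H$. The ends of each edge lie in different parts with probability at most $\eta$. The following is well known \cite{LS,Bartal}, and we include the short proof.

\begin{lemma}\label{lem:Partition}
Let $0<\eta<1$ and $r\geq\frac4\eta\ln\frac{2n}{\eta}$. Every graph $H$ with at most $n$ vertices has an $(\eta,r)$-partition.
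\end{lemma}

\begin{proof}
Let $p=\eta/2$, and let $z_1,z_2,\dots$ be the vertices of $H$. Choose independent integers $R_1,R_2,\dots$ with $\Pr(R_i=j)=p(1-p)^j$ for $j\geq0$. Put $v$ in part $i$, where $i$ is least with $\dist(z_i,v)\leq R_i$.

For an edge $uv$, let $d_i$ be the distance from $z_i$ to $\{u,v\}$. Condition on $i$ being the least index with $R_i\geq d_i$. Then $u$ and $v$ are separated only if $R_i=d_i$, which has conditional probability $p$.

The probability that some $R_i$ exceeds $r/2$ is at most $ne^{-pr/2}\leq\eta/2$. In that event, use the partition into singletons instead.
\end{proof}

\subsection{Layouts from Words}

For a positive integer $k$, define
$$\ell=\lceil3\log k\rceil+6,\qquad a=k\ell,\qquad\eta_k=\frac{2^{-a}}{3ka}.$$
Then $1/\eta_k=(2k)^{\Oh(k)}$. Since $\ell\leq10k$,
\begin{equation}\label{eqn:ell}
6ka\leq60k^3\leq2^\ell.
\end{equation}

\begin{lemma}\label{lem:Layout}
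Let $G$ be a graph with $n\geq2$ vertices. Suppose that $G$ has a $(k,r,m)$-stratification $\lambda$, and that every induced subgraph of $G$ has an $(\eta_k,r)$-partition. Then
$$\qn(G)\leq2k^2m^2n^{2/k}.$$
\end{lemma}

\begin{proof}
Let $D=\lceil2\log n\rceil$. For each $i\in[k]$, sample $D$ times from an $(\eta_k,r)$-partition of $G_i$, and give every part of every sample a uniformly random bit. All these choices are independent. Each vertex $v$ of $G_i$ thus receives a word $w_i(v)\in\{0,1\}^D$. For $v\in V(G)$, let $w(v)$ be the concatenation
$$w(v)=w_k(v)\,w_{k-1}(v)\cdots w_{\lambda(v)}(v).$$
We claim that, with positive probability, both of the following hold.
\begin{enumerate}
\item[(a)] If $u$ and $v$ have the same level $i$ and $w(u)=w(v)$, then $\dist_{G_i}(u,v)\leq r$.
\item[(b)] If $uv$ is an edge and $\lambda(u)\leq\lambda(v)$, then $w(v)$ differs in at most $D/a$ positions from the prefix of $w(u)$ of the same length.
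\end{enumerate}
Two vertices at distance more than $r$ in $G_i$ are always in different parts. So a given pair violates (a) with probability at most $2^{-D}\leq n^{-2}$.

An edge $uv$ as in (b) is an edge of $G_i$ for all $i\geq\lambda(v)$. So each of the at most $kD$ positions differs with probability at most $\eta_k$, independently. With $J=\lceil D/a\rceil$, the edge violates (b) with probability at most
$$\binom{kD}{J}\eta_k^J\leq(eka\,\eta_k)^J\leq2^{-aJ}\leq2^{-D}\leq n^{-2}.$$
There are at most $2\binom n2<n^2$ such events, which proves the claim. Fix words satisfying (a) and (b).

By (a) and the definition of a stratification, at most $m$ vertices have a given level and a given word. Give these vertices distinct indices $\iota(v)\in[m]$. Call $(\lambda(v),\iota(v))$ the \emph{track} of $v$. Let $x(v)$ be the integer with binary expansion $w(v)$, the first letter being the most significant. Then $x$ is injective on each track. Order $V(G)$ lexicographically by $(\lambda(v),\iota(v),x(v))$.

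Let $C$ be the set of integers $\sum_{j=0}^{kD-1}\epsilon_j2^j$ in which each $\epsilon_j\in\{-1,0,1\}$ and at most $D/a$ of the $\epsilon_j$ are non-zero. Putting $z=1/(2ka)$ and using \eqref{eqn:ell},
$$|C|\leq\sum_{j\leq D/a}\binom{kD}{j}2^j\leq z^{-D/a}(1+2z)^{kD}\leq(2eka)^{D/a}\leq2^{D/k}\leq2n^{2/k}.$$
Consider an edge $uv$ with $u<v$. Then $\lambda(u)\leq\lambda(v)$, and by (b) there is $c\in C$ with
\begin{equation}\label{eqn:Shift}
x(v)=\left\lfloor\frac{x(u)}{2^{(\lambda(v)-\lambda(u))D}}\right\rfloor+c.
\end{equation}
Colour $uv$ by the triple consisting of the track of $u$, the track of $v$, and $c$. This uses at most $(km)^2|C|$ colours.

Suppose that $uv$ and $u'v'$ have the same colour and $u<u'<v'<v$. Since $u$ and $u'$ are in the same track, $x(u)<x(u')$. By \eqref{eqn:Shift}, $x(v)\leq x(v')$. Since $v$ and $v'$ are in the same track, $v\leq v'$, which is a contradiction. So we have a queue layout.
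\end{proof}

Combining this with Theorem~\ref{thm:Strat} gives a bound for all graphs.

\begin{theorem}\label{thm:QueueGeneral}
There is an absolute constant $c$ such that for every $n$-vertex graph $G$ with at least one edge and every positive integer $k$,
$$\qn(G)\leq R^{12}\,\nabla_R(G)^8\,n^{6/k},\qquad\text{where }R=\lceil(2k)^{ck}\log n\rceil.$$
\end{theorem}

\begin{proof}
Let $r=\lceil\frac4{\eta_k}\ln\frac{2n}{\eta_k}\rceil$, so $r\leq(2k)^{\Oh(k)}\log n$. By Theorem~\ref{thm:Strat} and Lemmas~\ref{lem:Partition} and~\ref{lem:Layout},
$$\qn(G)\leq2^{55}k^2r^{12}\,\nabla_{3r}(G)^8\,n^{6/k}.$$
Choose $c$ so that $R\geq32kr$ for all $k\geq1$ and $n\geq2$.
\end{proof}

We now reach the first main result.

\begin{theorem}\label{thm:Queue}
\textup{(a)} Queue-number is subpolynomial on every class with subexponential expansion.

\textup{(b)} In every class with polynomial expansion, and thus in every hereditary class with strongly sublinear separators, the $n$-vertex graphs have queue-number at most $2^{\Oh(\sqrt{\log n\log\log n})}$.
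\end{theorem}

\begin{proof}
For (a), fix $k$ in Theorem~\ref{thm:QueueGeneral}. Then $R=\Oh(\log n)$, so $\nabla_R(G)\leq2^{o(\log n)}$. Hence $\qn(G)\leq n^{6/k+o(1)}$, and $k$ is arbitrary.

For (b), Theorem~\ref{thm:QueueGeneral} gives
$$\log\qn(G)\leq\Oh\Big(k\log(2k)+\log\log n+\frac{\log n}{k}\Big).$$
For large $n$, take $k=\lceil\sqrt{\log n/\log\log n}\,\rceil$. The statement about separators follows from Theorem~\ref{thm:DN}.
\end{proof}

\subsection{Exponential Expansion}

The hypothesis in Theorem~\ref{thm:Queue}(a) cannot be relaxed to any exponential bound. The examples are the usual subdivided cubic graphs.

\begin{proposition}\label{prop:Sharp}
For every $\epsilon>0$ there is a class $\CC$ of graphs with maximum degree $3$ such that $\nabla_r(\CC)\leq4(1+\epsilon)^r$ for all $r$, and queue-number is not subpolynomial on $\CC$.
\end{proposition}

\begin{proof}
Choose a positive integer $t$ with $2^{1/t}\leq1+\epsilon$, and let $\CC$ consist of the $t$-subdivisions of cubic graphs. In such a graph, a ball of radius $r$ contains at most $6\cdot2^{r/t}$ vertices of degree $3$. At most $p+2$ edges leave a connected subgraph that contains $p$ such vertices. So every minor of depth $r$ has maximum degree at most $8\cdot2^{r/t}$, which gives the bound on $\nabla_r(\CC)$.

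Wood \cite{Wood08} proved that there are arbitrarily large cubic graphs $H$ with $\qn(H)\geq\Omega(|H|^{1/6})$. By Lemma~\ref{lem:Subdiv}, their $t$-subdivisions $G$ satisfy $\qn(G)\geq\Omega(|G|^{1/(12t)})$.
\end{proof}

Theorem~\ref{thm:Queue}(a) and Proposition~\ref{prop:Sharp} together locate the threshold.

\begin{corollary}
Let $f:\mathbb N\to[1,\infty)$ be a function such that $f(r)^{1/r}$ tends to a limit $\gamma$. Queue-number is subpolynomial on every class $\CC$ with $\nabla_r(\CC)\leq\Oh(f(r))$ if and only if $\gamma=1$.
\end{corollary}

Note that Theorem~\ref{thm:Queue} has no analogue for stack-number. Strong products of three paths have polynomial expansion, but their stack-number can be polynomially large \cite{EHMNSW}.

\section{Twin-Width}\label{sec:Twin}

Two distinct parts of a partition of $V(G)$ are \emph{mixed} if there is both an edge and a non-edge between them. The \emph{twin-width} $\tww(G)$, introduced in \cite{TW1}, is the least $d$ with the following property. One can pass from the partition into singletons to the partition with one part, merging two parts at a time, so that no part is ever mixed with more than $d$ others.

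Bonnet et al.\ \cite{TW2} proved that twin-width is bounded by a function of queue-number. Their function grows too quickly for our purpose. We obtain a polynomial one by combining their greedy merging of intervals \cite{TW1,TW2} with a bound on the number of neighbourhoods.

Let $\nu(G)$ be the least $\nu\geq1$ such that, for every $X\subseteq V(G)$, the vertices outside $X$ have at most $\nu(|X|+1)$ distinct neighbourhoods in $X$. This parameter is bounded on every class with bounded expansion \cite{RSS}.

\begin{lemma}\label{lem:Twin}
If $G$ has a $q$-queue layout, where $q\geq1$, then $\tww(G)\leq288\,\nu(G)\,q^2$.
\end{lemma}

\begin{proof}
Let $n=|G|$, $\nu=\nu(G)$ and $\Delta=12q$. Consider a partition of the ordered set $V(G)$ into $p\geq2$ intervals. Say that two intervals are adjacent if an edge joins them. The resulting graph on the intervals has a $q$-queue layout: give each of its edges the colour of a corresponding edge of $G$. By Lemma~\ref{lem:Size}, its degrees sum to less than $4qp$. There are $\lfloor p/2\rfloor\geq p/3$ disjoint pairs of consecutive intervals, so in some such pair the two degrees sum to less than $\Delta$. Merging this pair does not increase the degree of any other interval.

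Starting from singletons, we thus obtain partitions $\mathcal I_n,\mathcal I_{n-1},\dots,\mathcal I_1$ into intervals, in which every interval with at least two vertices has degree less than $\Delta$. Let $X_p$ be the set of vertices that form singleton intervals in $\mathcal I_p$. Obtain $\mathcal P_p$ from $\mathcal I_p$ by splitting every other interval according to neighbourhoods in $X_p$. Such an interval has fewer than $\Delta$ neighbours in $X_p$, so it is split into at most $\nu\Delta$ parts. Since $X_{p-1}\subseteq X_p$, the partition $\mathcal P_p$ refines $\mathcal P_{p-1}$.

Pass from $\mathcal P_p$ to $\mathcal P_{p-1}$ by merging parts in any order, and consider any partition along the way. It refines $\mathcal P_{p-1}$, so a vertex of $X_{p-1}$ forms a part that is mixed with no other. Every other part lies in an interval $I\in\mathcal I_{p-1}$ of degree less than $\Delta$. It can be mixed only with parts inside $I$ or inside intervals adjacent to $I$. Each of these at most $\Delta$ intervals is a union of at most two intervals of $\mathcal I_p$, and so contains at most $2\nu\Delta$ parts. Hence $\tww(G)\leq2\nu\Delta^2$.
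\end{proof}

Theorem~\ref{thm:Queue} and Lemma~\ref{lem:Twin} imply:

\begin{theorem}\label{thm:Twin}
Twin-width is subpolynomial on every class with subexponential expansion. In every class with polynomial expansion, the $n$-vertex graphs have twin-width at most $2^{\Oh(\sqrt{\log n\log\log n})}$.
\end{theorem}

\section{Non-Repetitive Colourings}\label{sec:NonRep}

In a vertex-coloured graph, a path $(v_1,\dots,v_{2s})$ is \emph{repetitive} if $v_i$ and $v_{s+i}$ have the same colour for every $i\in[s]$. A colouring with no repetitive path is \emph{non-repetitive}, and $\pi(G)$ is the least number of colours in such a colouring of $G$. Thue \cite{Thue} proved that three colours suffice for paths. Alon et al.\ \cite{AGHR} proved that $\Oh(\Delta^2)$ colours suffice for maximum degree $\Delta$. See \cite{WoodSurvey} for a survey.

\subsection{The Upper Bound}

A random colouring does not work directly when degrees are large, since there are too many paths. The point of the next proof is that every long path contains many vertices that are seen by a single vertex. Such tuples are few, and it is enough to distinguish them.

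\begin{lemma}\label{lem:Sequence}
Every sequence $(\lambda_1,\dots,\lambda_p)$ of integers with $p\geq2^{k-1}$ has an index $i$ and a set $J$ of $k$ indices such that, for each $j\in J$, no term with index between $i$ and $j$ inclusive exceeds $\lambda_j$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, take $i=1$ and $J=\{1\}$. For $k\geq2$, let $\lambda_j$ be a largest term. At least $\lceil(p-1)/2\rceil\geq2^{k-2}$ terms lie on one side of it. Apply induction to that side, and add $j$ to the resulting set.
\end{proof}

\begin{lemma}\label{lem:Colour}
If an $n$-vertex graph $G$ has a $(k,2^k,m)$-stratification $\lambda$, then
$$\pi(G)\leq2k^3m^3n^{2/k}.$$
\end{lemma}

\begin{proof}
Among the vertices of one level, the relation `sees' is symmetric, and each vertex sees at most $m-1$ others. So there is a map $\alpha:V(G)\to[m]$ that gives different values to any two vertices of the same level that see each other.

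Call a $k$-tuple of vertices \emph{visible} if some vertex sees all its entries. There are at most $n(km)^k$ visible tuples. Let $q=\lfloor(km)^2n^{2/k}\rfloor+1$, and choose $\beta:V(G)\to[q]$ uniformly at random. Two tuples whose $2k$ entries are all distinct receive the same sequence of values with probability $q^{-k}$. Since $n^2(km)^{2k}q^{-k}<1$, we can fix $\beta$ so that this happens for no two visible tuples.

Colour each vertex $v$ by $(\lambda(v),\alpha(v),\beta(v))$. This uses at most $kmq\leq2k^3m^3n^{2/k}$ colours. Suppose that $(v_1,\dots,v_{2s})$ is a repetitive path.

First assume that $s\leq2^k$. The two halves have the same sequence of levels, so the highest level on the path is attained at some $v_j$ with $j\leq s$. Then $v_j$ and $v_{s+j}$ have the same level and see each other. Hence $\alpha(v_j)\neq\alpha(v_{s+j})$, a contradiction.

Now assume that $s>2^k$. Apply Lemma~\ref{lem:Sequence} to the levels of $v_1,\dots,v_{2^{k-1}}$ to obtain $i$ and $J$. Then $v_i$ sees $v_j$ for every $j\in J$. Since the second half has the same levels, $v_{s+i}$ sees $v_{s+j}$ for every $j\in J$. So $(v_j)_{j\in J}$ and $(v_{s+j})_{j\in J}$ are visible tuples. Their $2k$ entries are distinct and they receive the same sequence of values under $\beta$. This contradicts the choice of $\beta$.
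\end{proof}

Theorem~\ref{thm:Strat} and Lemma~\ref{lem:Colour} imply:

\begin{theorem}\label{thm:ThueGeneral}
For every $n$-vertex graph $G$ with at least one edge and every positive integer $k$,
$$\pi(G)\leq2^{18k+82}\,k^3\,\nabla_{3\cdot2^k}(G)^{12}\,n^{8/k}.$$
\end{theorem}

\subsection{Characterisation of Nowhere Dense Classes}

For the other direction we need a polynomial form of the theorem from \cite{NOW} that bounded $\pi$ implies bounded expansion. The argument given there for subdivisions of complete graphs provides it.

\begin{lemma}\label{lem:Lower}
For every graph $G$ and every integer $r\geq0$, we have $\tnabla_r(G)\leq6\,\pi(G)^{2r+2}$.
\end{lemma}

\begin{proof}
Fix a non-repetitive colouring of $G$ with $c=\pi(G)$ colours. We may assume that $G$ has an edge, so $c\geq2$. Suppose that $G$ contains a subdivision of $H$ with at most $2r$ division vertices per edge. The \emph{type} of an edge of $H$ is the word of colours along the corresponding path of $G$, ends included, taken up to reversal. There are at most $2c^{2r+2}$ types.

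Suppose that $H$ has a path with four edges of the same type. Let $W_1,\dots,W_4$ be their words, read along this path. If $W_i=W_{i+1}$ for some $i$, then the path of $G$ corresponding to these two edges, with its last vertex removed, is repetitive. Otherwise each word is the reverse of the previous one, so $W_3=W_1$ and $W_4=W_2$. Then the path of $G$ corresponding to all four edges, with its last vertex removed, is repetitive. Both cases are impossible.

A graph with no four-edge path has no subgraph of minimum degree at least $4$. So $H$ has at most $3|H|$ edges of each type, and $\|H\|\leq6c^{2r+2}|H|$.
\end{proof}

We now obtain the second main result.

\begin{theorem}\label{thm:Thue}
For every class $\CC$ of graphs, $\pi$ is subpolynomial on $\CC$ if and only if $\nabla_r$ is subpolynomial on $\CC$ for every $r$. In particular, a hereditary class is nowhere dense if and only if $\pi$ is subpolynomial on it.
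\end{theorem}

\begin{proof}
Suppose that every $\nabla_r$ is subpolynomial on $\CC$. For each fixed $k$, Theorem~\ref{thm:ThueGeneral} gives $\pi(G)\leq|G|^{8/k+o(1)}$ for $G\in\CC$. So $\pi$ is subpolynomial on $\CC$. The converse follows from Lemma~\ref{lem:Lower} and Theorem~\ref{thm:Dvorak}. The last statement follows from Theorem~\ref{thm:ND}.
\end{proof}

\subsection{Rates of Growth}

No explicit function can replace $n^{o(1)}$ in Theorem~\ref{thm:Thue}, even under the stronger assumption of bounded expansion.

\begin{proposition}
For every function $\epsilon(n)$ tending to $0$, there is a class with bounded expansion that contains infinitely many graphs $G$ with $\pi(G)\geq|G|^{\epsilon(|G|)}$.
\end{proposition}

\begin{proof}
For $d\geq1$, let $F_d$ be the $2d$-subdivision of the complete graph on $p$ vertices, where $p=p(d)$ is large. Then $|F_d|\leq dp^2$, and $(p-1)/2\leq6\pi(F_d)^{2d+2}$ by Lemma~\ref{lem:Lower}. So we can choose $p$ such that
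$$\pi(F_d)\geq|F_d|^{1/(4d+5)}\geq|F_d|^{\epsilon(|F_d|)}.$$
If $d>r$, then no path of length at most $2r+1$ in $F_d$ joins two vertices of degree at least $3$. Hence $\tnabla_r(F_d)\leq2$ for all $d>r$. By Theorem~\ref{thm:Dvorak}, the class $\{F_d:d\geq1\}$ has bounded expansion.
\end{proof}

Explicit rates do follow from explicit bounds on the expansion.

\begin{corollary}\label{cor:Rates}
\textup{(a)} In every class with polynomial expansion, and thus in every hereditary class with strongly sublinear separators, the $n$-vertex graphs satisfy $\pi(G)\leq2^{\Oh(\sqrt{\log n})}$.

\textup{(b)} If $\nabla_r(\CC)\leq2^{\Oh(r^c)}$ for some constant $c\geq1$, then the $n$-vertex graphs in $\CC$ satisfy $\pi(G)\leq n^{\Oh(1/\log\log n)}$.
\end{corollary}

\begin{proof}
For large $n$, apply Theorem~\ref{thm:ThueGeneral} with $k=\lceil\sqrt{\log n}\,\rceil$ for (a), and with $k=\lceil\frac1{2c}\log\log n\rceil$ for (b).
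\end{proof}

By the expansion bounds in \cite{NOW}, part (b) applies to graphs with bounded queue-number and to graphs with bounded stack-number.

We do not know whether the square roots in Theorems~\ref{thm:Queue}(b) and~\ref{thm:Twin} and in Corollary~\ref{cor:Rates}(a) reflect the truth.

\begin{open}
In a class with polynomial expansion, are the queue-number, the twin-width and the non-repetitive chromatic number of the $n$-vertex graphs bounded by a power of $\log n$?
\end{open}

\end{document}
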